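\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb, booktabs, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Private Convex Optimization in Random Subspaces: Sharp Rates and the Threshold for Dimension Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the error of differentially private convex optimization can be made independent of the dimension. In the restricted Lipschitz model of Li et al.\ (2022), the subgradients of the objective lie within distance $G_k$ of an unknown $k$-dimensional subspace, for every $k$. We prove that a dimension-free rate exists if and only if $\sum_k G_k/\sqrt{k}<\infty$. The criterion is the same under pure, concentrated, approximate and local privacy. For pure, concentrated and local privacy, we also characterize the minimax risk for objectives of any convex shape in unknown orientation, through a localized Gaussian width. The characterization is sharp up to universal constants once the effective dimension is at least logarithmic in the sample size. For polynomial decays with exponent other than $1/2$, we obtain matching bounds in all four models. The upper bounds come from a single estimator, which runs a standard private solver in a Gaussian subspace. The lower bounds use Fano's inequality and fingerprinting.
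\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{odels} with millions of parameters are now fitted to sensitive data under differential privacy~\cite{dmns}, often with an accuracy that worst-case theory does not predict. We study this phenomenon for the convex program
\begin{align}
\label{eqprimal}
\min_{x\in\R^d}\Big\{F(x):=\frac1n\sum_{i=1}^n f_i(x)\Big\},
\end{align}
where each individual contributes a convex $1$-Lipschitz loss $f_i$, and $F$ has a minimizer $x^*$ in the unit ball. In the worst case, the best excess risk under $(\eps,\delta)$-privacy is of order $\sqrt{d\log(1/\delta)}/(\eps n)$~\cite{bst,su,lll}. This is vacuous for $d\ge(\eps n)^2$.

Li et al.~\cite{li} asked when the dependence on $d$ disappears. They call $F$ \emph{restricted Lipschitz} with coefficients $G_0\ge G_1\ge\cdots$ if, for each $k$, there is a subspace $V_k$ of dimension at most $k$ such that
\begin{align}
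\label{eqrl}
\mathrm{dist}(g,V_k)\le G_k\qquad\text{for all }x\in\R^d\text{ and }g\in\partial F(x).
\end{align}
The subspaces are unknown to the algorithm. They showed that noisy stochastic gradient descent has a dimension-free rate when $G_k\lesssim k^{-\nu}$ with $\nu>1/2$. This is a sufficient condition for one algorithm. It leaves open whether a better algorithm can handle slower decays, what the exact condition is, and what the optimal rate is for given coefficients. \emph{We show that the exact condition is $\sum_kG_k/\sqrt k<\infty$, for all private algorithms and in each of four standard privacy models, and we give matching upper and lower bounds on the risk.}

Our estimator privately solves the low-dimensional program
\begin{align}
\label{eqsketched}
\min_{\|v\|\le2}F(Sv),
\end{align}
where $S$ is a Gaussian matrix. Random projections are a known tool for private linear prediction~\cite{kj,nuz,bms,arora}. In that setting each loss depends on one feature vector, and the Johnson--Lindenstrauss lemma controls its sensitivity after projection. For a general loss, the map $v\mapsto f_i(Sv)$ can have a Lipschitz constant that grows with $d$, and~\eqref{eqrl} constrains only the average. We will show that convexity and Gaussian comparison control the individual losses well enough.

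Dimension-free rates were first obtained for generalized linear models~\cite{jt,sstt}, and they are nearly tight for that class~\cite{arora}. Bounds that depend on the trace of the Hessian appear in~\cite{mmz}. The Gaussian width of a \emph{known constraint set} enters the upper bounds of~\cite{ttz}, whereas our widths describe the objective itself, in an unknown orientation. For the different problem of mean estimation in Euclidean norm, Gaucher et al.~\cite{gaucher} recently showed that an unknown covariance rules out dimension-free rates.

We borrow several techniques. Duality turns a restriction of the variables into a sketch of dual vectors, as in~\cite{zhang,lp}. Gordon's theorem~\cite{gordon} was applied to training in random subspaces in~\cite{larsen}. Lipschitz extensions were used in private optimization in~\cite{bst,lll}. Our lower bounds for approximate privacy build on fingerprinting~\cite{buv,dssuv}, with replicated records as in~\cite{su} and tightly clustered records in the spirit of~\cite{ptu}.

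\subsection{Notations and assumptions}

We write $\|\cdot\|$ for the Euclidean norm, $\B$ for its unit ball and $\xi$ for a standard Gaussian vector. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants unless we say otherwise. For a symmetric compact convex set $\G\subset\R^d$, we define
\begin{align*}
h_\G(y):=\max_{g\in\G}\ip gy,\qquad \rad(\G):=\max_{g\in\G}\|g\|,\qquad \omega(\G):=\E\,h_\G(\xi).
\end{align*}
The Gaussian width $\omega$ is defined in the same way for any compact set.

A \emph{loss} is a convex $1$-Lipschitz function on $\R^d$. An \emph{instance} is a finitely supported distribution $P$ on losses whose objective $F:=\E_{f\sim P}f$ has a minimizer $x^*\in\B$. As in~\cite{li}, the output $\widehat x$ may be any point of $\R^d$. The minimax risk of a class $\mathcal C$ of instances is
\begin{align*}
\M(\mathcal C):=\inf_{\widehat x\text{ private}}\ \sup_{P\in\mathcal C}\ \E\,F(\widehat x)-F(x^*).
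\end{align*}
Privacy is required on all inputs, and accuracy only on $\mathcal C$. Given $1\ge G_0\ge G_1\ge\dots\ge0$, we denote by $\Lc_d(G)$ the class of instances in $\R^d$ that satisfy~\eqref{eqrl}. When working in dimension $d$, we reset $G_k:=0$ for $k\ge d$, which does not change this class.

\subsection{Privacy models}

We fix $\eps\in(0,1]$. In the three central models, $P$ is uniform on $n$ records, and two data sets are neighbors if they differ in one record. Let $Q$ and $Q'$ be the laws of the output on any two neighbors.
\begin{itemize}
\item \emph{Pure privacy} requires $Q\le e^\eps Q'$. We set $\pi_m:=m/(\eps n)$.
\item \emph{Concentrated privacy}~\cite{bs} requires the R\'enyi divergence of each order $a>1$ between $Q$ and $Q'$ to be at most $a\eps^2/2$. We set $\pi_m:=\sqrt m/(\eps n)$.
\item \emph{Approximate privacy} requires $Q(E)\le e^\eps Q'(E)+\delta$ for every event $E$. We assume $0<\delta\le(16n)^{-2}$, and we set $\Delta:=\log(1/\delta)$ and $\pi_m:=\sqrt{m\Delta}/(\eps n)$.
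\end{itemize}
In the \emph{local} model~\cite{djw}, $n$ users hold independent losses drawn from $P$. Each user sends one message through a purely $\eps$-private channel, which may depend on earlier messages and on public randomness. We set $\pi_m:=\sqrt m/(\eps\sqrt n)$.

In each model, $\pi_m$ is the usual rate in dimension $m$.

\begin{proposition}[Known private solvers~\cite{bst,bs,djw}]
\label{propsolver}
In each of the four models, there is a private algorithm for convex $L$-Lipschitz losses on a ball of radius $D$ in $\R^m$ whose output lies in that ball and has expected excess risk $\lesssim LD\,\pi_m$ over that ball.
\end{proposition}

These algorithms are the exponential mechanism in the pure model, noisy projected gradient descent in the concentrated and approximate models, and stochastic gradient descent with an unbiased private channel in the local model.

\subsection{Known vs Unknown Subspaces}

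Suppose that $V_m$ were public. Projecting $x^*$ onto $V_m$ increases $F$ by at most $G_m$, so the risk would be $\lesssim\pi_m+G_m$. Any sequence $G_k\to0$ would then give a dimension-free rate. This is the motivation for estimating the subspace from public data~\cite{kairouz,zhou}. For an unknown subspace, we will see that $G_m$ must be replaced by the \emph{tail residual}
\begin{align}
R_m:=\frac1{\sqrt m}\sum_{k=m}^{d-1}\frac{G_k}{\sqrt k}.
\end{align}

\section{An overview of our contributions}

We work with a condition more general than~\eqref{eqrl}. Given a symmetric compact convex set $\G$ and $q\in[1,2]$, let $\mathcal F_q(\G)$ be the class of instances for which some orthogonal matrix $U$ satisfies
\begin{align}
\label{eqgrowth}
F(x)-F(x^*)\le h_\G\big(U(x-x^*)\big)^q\qquad\text{for all }x\in\R^d.
\end{align}
The case $q=1$ covers objectives whose subgradients lie in an unknown rotation of $\G$. The case $q=2$ covers smooth objectives.

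\subsection{Low-dimensional estimator}

Given an integer $m\ge1$, we set $M:=64m$ and proceed in three steps.
\begin{enumerate}
\item Draw $S\in\R^{d\times M}$ with independent $\mathcal N(0,1/M)$ entries.
\item Replace each loss $f$ by the envelope
\begin{align}
\label{eqenvelope}
\widetilde f(v):=\min_{\|v'\|\le2}\big\{f(Sv')+15\|v-v'\|\big\}.
\end{align}
\item Run the solver of Proposition~\ref{propsolver} on the envelopes over the ball of radius $2$. If it returns $\widehat v$, output $\widehat x_m:=S\widehat v$.
\end{enumerate}
Each envelope is convex and $15$-Lipschitz, and it depends on one record only. The matrix $S$ is independent of the data. Hence $\widehat x_m$ is private on all inputs. The estimator depends on $\G$ and $q$ only through the choice of $m$.

\subsection{Main contribution}

Our bounds are stated in terms of the \emph{critical radius}
\begin{align}
r_m(\G):=\sup\big\{r>0\ :\ \omega(\G\cap r\B)\ge r\sqrt m\big\},\qquad\sup\emptyset:=0.
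\end{align}
It is non-increasing in $m$, it is at most $\omega(\G)/\sqrt m$, and it vanishes for $m\ge d$.

\begin{theorem}[Minimax risk for an arbitrary shape]
\label{thmmain}
Let $\G$ be a symmetric compact convex set, let $q\in[1,2]$, and write $r_m=r_m(\G)$. In all four models, for every $m\ge1$ and every instance in $\mathcal F_q(\G)$,
\begin{align}
\label{equpper}
\E\,F(\widehat x_m)-F(x^*)\ \lesssim\ \pi_m+r_m^q+e^{-m}.
\end{align}
In the pure, concentrated and local models, for every $m\ge128$,
\begin{align}
\label{eqlower}
\M(\mathcal F_q(\G))\ \gtrsim\ \min\{1,\ \rad(\G)^q,\ \pi_m,\ r_m^q\}.
\end{align}
\end{theorem}

To compare the two bounds, define the \emph{effective dimension} $m^*$ as the largest $m\ge1$ with $r_m^q\ge\pi_m$, or $0$ if there is none. Suppose that $m^*\ge\max\{128,\log n\}$. We apply~\eqref{eqlower} at $m^*$ and~\eqref{equpper} at $m^*+1$, using $e^{-m^*}\le1/n\le\pi_1$. Since the output $0$ has risk at most $\min\{1,\rad(\G)^q\}$, we obtain in these three models
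\begin{align}
\label{eqsharp}
\M(\mathcal F_q(\G))\asymp\min\{1,\ \rad(\G)^q,\ \pi_{m^*}\}.
\end{align}
For smaller $m^*$, the bound~\eqref{equpper} shows that the risk is $\lesssim\pi_1\log(2n)$.

Our second result answers the question of~\cite{li}, in all four models.

\begin{theorem}[Threshold for dimension independence]
\label{thmthreshold}
Fix $\eps$ and an infinite sequence $1\ge G_0\ge G_1\ge\dots\ge0$. In the approximate model, assume that $\log(1/\delta)=o(n)$. Then, in each of the four models,
\begin{align*}
\lim_{n\to\infty}\ \sup_{d\ge1}\ \M(\Lc_d(G))=0\qquad\Longleftrightarrow\qquad\sum_{k\ge1}\frac{G_k}{\sqrt k}<\infty.
\end{align*}
If the series diverges, then $\sup_d\M(\Lc_d(G))\gtrsim G_0$ for all large $n$. This remains true if every individual loss is required to satisfy~\eqref{eqrl} with common subspaces.
\end{theorem}

Since the output $0$ has risk at most $G_0$, a divergent series means that no private algorithm improves on this output by more than a constant factor in all dimensions.

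\subsection{Comparison to existing work}

\begin{corollary}[Polynomial decay]
\label{corpoly}
Let $G_k=(k+1)^{-\nu}$ with $\nu\ge0$ and $\nu\ne1/2$, and let $d\ge1024$. In the approximate model, assume also that $d\ge2^{13}\Delta$ and $\eps n\ge\Delta^{3/2+\nu}$. Then, in all four models and up to factors that depend only on $\nu$,
\begin{align*}
\M(\Lc_d(G))\asymp\min\{1,\ \pi_d,\ \Phi\},
\end{align*}
where $\Phi$ is given in Table~\ref{table}.
\end{corollary}

\begin{table}[!h]
\caption{The rate $\Phi$ for the coefficients $G_k=(k+1)^{-\nu}$.}
\label{table}
\centering
\begin{tabular}{lccc}
\toprule
Model & $N$ & $\nu>1/2$ & $\nu<1/2$\\
\midrule
Pure & $\eps n$ & $N^{-\nu/(1+\nu)}$ & $(d^{1-2\nu}/N)^{1/3}$\\
Concentrated & $\eps n$ & $N^{-2\nu/(1+2\nu)}$ & $(d^{1-2\nu}/N^2)^{1/4}$\\
Approximate & $\eps n/\sqrt{\log(1/\delta)}$ & $N^{-2\nu/(1+2\nu)}$ & $(d^{1-2\nu}/N^2)^{1/4}$\\
Local & $\eps\sqrt n$ & $N^{-2\nu/(1+2\nu)}$ & $(d^{1-2\nu}/N^2)^{1/4}$\\
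\bottomrule
\end{tabular}
\end{table}

The best earlier guarantee that we know for $\Lc_d(G)$ is that of~\cite{li}, in the approximate model:
\begin{align}
\label{eqli}
\M(\Lc_d(G))\lesssim\pi_m+\Big(\sum_{s\ge1}s^2\,2^s\,G_{2^{s-1}m}^2\Big)^{1/2}.
\end{align}
By the Cauchy--Schwarz inequality, $R_m$ is at most a constant times the last term, and it can be much smaller. For $G_k\asymp k^{-1/2}\log^{-\beta}k$, the bound~\eqref{eqli} is dimension-free only for $\beta>3/2$, whereas the true condition is $\beta>1$.

The entry of Table~\ref{table} for approximate privacy and $\nu>1/2$ is the rate found in~\cite{li}. Embedding a worst-case $m$-dimensional instance yields a lower bound of the form $\min\{\pi_m,G_m\}$. Such a bound suffices for $\nu>1/2$, but it cannot detect any dependence on $d$. To our knowledge, the lower bounds that involve the tail residual are new, and so are the upper bounds for pure and local privacy.

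\subsection{Statement of additional contributions}

Section~\ref{secupper} proves~\eqref{equpper}. Section~\ref{seclower} proves~\eqref{eqlower} and gives separate lower bounds for approximate privacy (Theorem~\ref{thmapprox}). Section~\ref{secdecay} specializes Theorem~\ref{thmmain} to arbitrary restricted Lipschitz coefficients (Corollary~\ref{corrl}) and to smooth objectives with an arbitrary curvature spectrum (Corollary~\ref{corsmooth}). The longer proofs are in the appendices.

\section{Private optimization in random subspaces}
\label{secupper}

Throughout this section, we fix an instance in $\mathcal F_q(\G)$ and a number $r>r_m(\G)$. We first show that the program~\eqref{eqsketched} has a nearly optimal value.

\begin{lemma}[Approximation error of the subspace]
\label{lemapprox}
It holds that
\begin{align*}
\E_S\min_{\|v\|\le2}F(Sv)-F(x^*)\le r^q+e^{-m}.
\end{align*}
\end{lemma}

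The envelope~\eqref{eqenvelope} changes a loss only if that loss is steep on the subspace. The next result states that the steep losses contribute little in total, although~\eqref{eqgrowth} constrains only their average.

\begin{lemma}[Bias of the Lipschitz envelopes]
\label{lemenvelope}
Let $\widetilde F:=\E_{f\sim P}\widetilde f$. Then $\widetilde F(v)\le F(Sv)$ for $\|v\|\le2$, and
\begin{align*}
\E_S\max_{\|v\|\le2}\big\{F(Sv)-\widetilde F(v)\big\}\le2r^q+2e^{-m}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of~\eqref{equpper}]
With all minima taken over $\|v\|\le2$, we have
\begin{align*}
F(S\widehat v)-F(x^*)\le\big[F(S\widehat v)-\widetilde F(\widehat v)\big]+\big[\widetilde F(\widehat v)-\min_v\widetilde F(v)\big]+\big[\min_vF(Sv)-F(x^*)\big].
\end{align*}
Conditionally on $S$, Proposition~\ref{propsolver} bounds the mean of the middle term by a constant times $\pi_{64m}\le64\pi_m$. The two lemmas bound the other terms by $3r^q+3e^{-m}$ in total. We then let $r$ decrease to $r_m$.
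\end{proof}

\section{Information theoretic lower bounds}
\label{seclower}

\subsection{Pure, concentrated and local privacy}

We may assume that $r:=r_m(\G)>0$. Let $e$ be a unit vector with $\rad(\G)\,e\in\G$. For $\alpha>0$ and an orthogonal matrix $U$, we define
\begin{align}
\label{eqhard}
F_U(x):=\min_{u\in\R^d}\big\{h_\G(Ux-e-u)^q+4\alpha\|u\|\big\}.
\end{align}
This function is convex, non-negative and $4\alpha$-Lipschitz. It vanishes at the unit vector $x^*=U^\top e$, and the choice $u=0$ shows that it satisfies~\eqref{eqgrowth}. Its sublevel sets may be unbounded. Nevertheless, no point of any norm is good for many rotations.

\begin{lemma}[A fixed point is rarely near-optimal]
\label{lemsmallball}
Suppose that $\alpha^{1/q}\le\frac14\min\{r,\rad(\G)\}$, and let $U$ be Haar distributed. Then $\Pb_U(F_U(x)\le\alpha)\le e^{-m/32}$ for every $x\in\R^d$.
\end{lemma}

\begin{proof}
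If $F_U(x)\le\alpha$, then $Ux=e+u+y$ with $\|u\|\le1/4$ and $h_\G(y)\le\alpha^{1/q}$. Since $h_\G(y)\ge\rad(\G)|\ip ey|$, we have $|\ip ey|\le1/4$. Hence $\ip e{Ux}\ge1/2$, and in particular $x\ne0$. Every $g\in\G\cap r\B$ then satisfies
\begin{align*}
\ip g{Ux}\le\tfrac54r+\tfrac14r\le3r\ip e{Ux}.
\end{align*}
The resulting inequality is homogeneous in $Ux$, whose direction is uniform. Its probability is therefore at most $\Pb(Z\le0)$, where
\begin{align*}
Z:=h_{\G\cap r\B}(\xi)-3r\ip e\xi.
\end{align*}
The variable $Z$ is $4r$-Lipschitz in $\xi$. By the definition of $r_m$ and continuity in the radius, $\E Z\ge r\sqrt m$. Gaussian concentration gives $\Pb(Z\le0)\le e^{-m/32}$.
\end{proof}

To prove~\eqref{eqlower}, we place $F_U$ in a small fraction of the records, so that the output reveals little about $U$. The details are in Appendix~\ref{applower}.

\subsection{Approximate privacy}

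An approximately private algorithm can release a loss that is shared by many records, so it can solve the instance~\eqref{eqhard}. We use different instances for this model.

\begin{theorem}[Lower bounds under approximate privacy]
\label{thmapprox}
Consider the approximate model with $\eps n\ge\Delta$.
\begin{enumerate}
\item[(a)] For all integers $\ell$ and $s$ with $1\le\ell\le\eps n/\Delta$ and $2^{12}\ell^2\Delta\le s\le d$,
\begin{align*}
\M(\Lc_d(G))\gtrsim\min\Big\{\frac{\ell\Delta}{\eps n},\ G_0,\ \sqrt\ell\,G_\ell,\ \frac{\sqrt s\,G_{s-1}}{\ell\sqrt\Delta}\Big\}.
\end{align*}
\item[(b)] If $\sum_kG_k/\sqrt k=\infty$, then $\M(\Lc_d(G))\gtrsim G_0$ for all large $d$. This holds even if all records satisfy~\eqref{eqrl} with common subspaces.
\end{enumerate}
\end{theorem}

Both instances combine a hinge loss in a hidden direction with a weak penalty. Privacy limits the correlation of the output with the hidden direction, so an output that reduces the hinge loss must be long. The penalty then cancels the gain.

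\section{Consequences for spectral decay}
\label{secdecay}

\subsection{Restricted Lipschitz objectives}

Let $\G^\circ$ be the set of vectors $g\in\R^d$ such that $\|(g_{k+1},\dots,g_d)\|\le G_k$ for all $0\le k<d$.

\begin{lemma}[Critical radius and tail residual]
\label{lemwidth}
If $\G$ lies within distance $G_k$ of a subspace $V_k$ of dimension at most $k$ for every $k$, then $r_{8m}(\G)\le2R_m$. Moreover, $r_m(\G^\circ)\ge R_{4m}/4$.
\end{lemma}

\begin{corollary}[Arbitrary coefficients]
\label{corrl}
It holds that
\begin{align*}
\min\{G_0,\ \pi_m,\ R_{4m}\}\ \lesssim\ \M(\Lc_d(G))\ \lesssim\ \pi_m+R_m+e^{-m}.
\end{align*}
The upper bound holds in all four models for $m\ge1$. The lower bound holds in the pure, concentrated and local models for $m\ge128$.
\end{corollary}

\begin{proof}
Given an instance in $\Lc_d(G)$, let $\G$ be the closed symmetric convex hull of the subgradients of $F$. Convexity gives~\eqref{eqgrowth} with $q=1$ and $U=I$. The upper bound follows from~\eqref{equpper} for $\widehat x_{8m}$ and Lemma~\ref{lemwidth}.

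For the lower bound, we take $\G=\G^\circ$, whose radius is $G_0$, and $q=1$. By duality, $F_U(x)=h_{\G^\circ\cap4\alpha\B}(Ux-e)$, so the subgradients of $F_U$ lie in $U^\top\G^\circ$. The instances that prove~\eqref{eqlower} thus belong to $\Lc_d(G)$, and Lemma~\ref{lemwidth} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmthreshold}]
If the series converges, then $\sup_dR_m\to0$ as $m\to\infty$, and $\pi_m\to0$ as $n\to\infty$ for each $m$. The upper bound of Corollary~\ref{corrl} gives the claim.

Suppose that the series diverges. The approximate model is covered by Theorem~\ref{thmapprox}(b). In the other models, we fix $m\ge128$ with $\pi_m\ge128$ and let $d\to\infty$. Then $R_{4m}\to\infty$, and the lower bound of Corollary~\ref{corrl} becomes $G_0$. For this $m$, all records in the construction of Appendix~\ref{applower} are equal to $F_U$, so each of them satisfies~\eqref{eqrl}.
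\end{proof}

\subsection{Smooth objectives}

Given $\lambda_1\ge\dots\ge\lambda_d\ge0$, let $\mathcal S(\lambda)$ be the class of instances for which $\frac12x^\top Hx-F(x)$ is convex for some symmetric matrix $H$ with these eigenvalues. We set $T_m:=\frac1m\sum_{k>m}\lambda_k$.

\begin{corollary}[Arbitrary curvature spectrum]
\label{corsmooth}
For the same models and values of $m$ as in Corollary~\ref{corrl},
\begin{align*}
\min\{1,\ \lambda_1,\ \pi_m,\ T_{2m}\}\ \lesssim\ \M(\mathcal S(\lambda))\ \lesssim\ \pi_m+T_m+e^{-m}.
\end{align*}
\end{corollary}

\begin{proof}
Let $\G$ be the ellipsoid with semi-axes $\sqrt{\lambda_k/2}$, so that $h_\G(y)^2=\frac12\sum_k\lambda_ky_k^2$. Then $\mathcal S(\lambda)\subset\mathcal F_2(\G)$. For $q=2$, the function $F_U(x)-h_\G(Ux)^2$ is an infimum of affine functions, so the hard instances belong to $\mathcal S(\lambda)$. It remains to estimate the critical radius.

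Separating the first $m$ coordinates gives $\omega(\G\cap r\B)\le r\sqrt m+\sqrt{mT_m/2}$, and hence $r_{4m}^2\le T_m/2$.

Conversely, let $r^2=T_{2m}/2$. The set $\G\cap r\B$ contains the ellipsoid with squared semi-axes $a_k^2=\min\{\lambda_k/2,r^2\}$. We have $\sum_ka_k^2\ge2mr^2$: use the first $2m$ terms if $\lambda_{2m}/2\ge r^2$, and the remaining terms otherwise. By Fact~4 of Appendix~\ref{appupper}, this ellipsoid has width at least $r\sqrt m$. Thus $r_m^2\ge T_{2m}/2$.
\end{proof}

\section{Conclusion}

Private convex optimization under restricted Lipschitz continuity has a dimension-free rate exactly when $\sum_kG_k/\sqrt k$ converges. Under pure, concentrated and local privacy, a data-independent Gaussian subspace attains the minimax rate~\eqref{eqsharp} for every shape.

Two refinements are not settled here. When the effective dimension is below $\log n$, we do not claim constant-factor optimality. Under approximate privacy, we have established the threshold and the rates of Corollary~\ref{corpoly}, but not an analogue of~\eqref{eqsharp} for every shape.

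\appendices

\section{Analysis of random subspaces}
\label{appupper}

\subsection{Technical preliminaries}

We use four standard facts.
\begin{enumerate}
\item \emph{Gaussian concentration}~\cite{blm}. An $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$. Each of its two tails at distance $t$ from the mean has probability at most $e^{-t^2/(2L^2)}$.
\item \emph{Gordon's theorem}~\cite{gordon}. If $T$ is a non-empty closed subset of the unit sphere of $\R^d$ and $\Gamma\in\R^{M\times d}$ is standard Gaussian, then $\E\min_{g\in T}\|\Gamma g\|\ge\sqrt{M-1}-\omega(T)$.
\item \emph{Sudakov--Fernique inequality}~\cite[Theorem~2.2.3]{at}. If two Gaussian processes satisfy $\E X_t=\E X'_t$ and $\mathrm{Var}(X_s-X_t)\le\mathrm{Var}(X'_s-X'_t)$ for all $s,t$, then $\E\sup_tX_t\le\E\sup_tX'_t$.
\item For real numbers $a_k$, Jensen's inequality applied to the vector $(a_k|\xi_k|)_k$ gives $\E(\sum_ka_k^2\xi_k^2)^{1/2}\ge(\frac12\sum_ka_k^2)^{1/2}$.
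\end{enumerate}
In the next two proofs, we replace $\G$ by $U^\top\G$, so that $U=I$. We write $h:=h_\G$ and $h_r:=h_{\G\cap r\B}$. Since $r>r_m$, we have $\E\,h_r(\xi)\le r\sqrt m$.

\subsection{Proof of Lemma~\ref{lemapprox}}

By the minimax theorem,
\begin{align}
\label{eqdual}
\min_{\|v\|\le2}h(Sv-x^*)=\max_{g\in\G}\big\{-\ip g{x^*}-2\|S^\top g\|\big\}\le\max_{g\in\G}\big\{\|g\|-2\|S^\top g\|\big\}.
\end{align}
Let $T:=\{g/\|g\|:g\in\G,\ \|g\|\ge r\}$. If $T$ is empty, then~\eqref{eqdual} is at most $r$. Otherwise $rT\subset\G\cap r\B$, so that $\omega(T)\le\sqrt m$.

The matrix $\Gamma:=8\sqrt m\,S^\top$ is standard Gaussian, and Fact~2 gives $\E\min_T\|\Gamma g\|\ge6.9\sqrt m$. By Fact~1, this minimum is at least $4\sqrt m$ with probability at least $1-e^{-m}$. On that event, $2\|S^\top g\|\ge\|g\|$ for all $g\in\G$ with $\|g\|\ge r$. Then~\eqref{eqdual} is at most $r$, and~\eqref{eqgrowth} bounds the excess by $r^q$. On the complementary event, the choice $v=0$ has excess at most $1$. \qed

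\subsection{Proof of Lemma~\ref{lemenvelope}}

The choice $v'=v$ in~\eqref{eqenvelope} proves the first claim. For the second, set $y:=4\xi/\sqrt M=\xi/(2\sqrt m)$.

\textbf{Gaussian averages of the individual losses.} Let $s:=h_r(y)/r$. A vector $g\in\G$ satisfies $\ip gy\le sr$ if $\|g\|\le r$, and $\ip gy\le s\|g\|$ otherwise. By the minimax theorem,
\begin{align*}
\min_{\|u\|\le s}h(y-u)=\max_{g\in\G}\big\{\ip gy-s\|g\|\big\}\le sr.
\end{align*}
Let $u$ be the point of least norm in the closed convex set $\{u:h(y-u)\le sr\}$. Then $\|u\|\le s$, and $u$ is an odd function of $y$ because $\G$ is symmetric. Moreover, $\E s\le1/2$, and Fact~1 gives $\E s^2\le(m+1)/(4m)\le1$.

For a loss $f$, we define
\begin{align*}
a(f):=\E_y\,f(x^*+y-u)-f(x^*).
\end{align*}
The vector $y-u$ has mean zero, so Jensen's inequality gives $a(f)\ge0$ for \emph{every} loss. By~\eqref{eqgrowth} and $q\le2$,
\begin{align}
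\label{eqa}
\E_{f\sim P}\,a(f)\le\E\,(sr)^q\le r^q.
\end{align}
Since $f$ is $1$-Lipschitz and $\|x^*\|\le1$, we also have
\begin{align}
\label{eqb}
\E_yf(y)-f(0)\le a(f)+2+\E\|u\|\le a(f)+3.
\end{align}

\textbf{Oscillation on the subspace.} Fix $f$, and let $O$ be the difference between the maximum and the minimum of $f(Sv)$ over $\|v\|\le4$. For any fixed $g_0\in\partial f(0)$, convexity gives
\begin{align*}
O\le Y:=\max_{\|v\|=4}f(Sv)-f(0)+4\|S^\top g_0\|.
\end{align*}
We write $f(x)=\sup_g\{\ip gx-f^*(g)\}$, where the Fenchel conjugate $f^*$ has its domain in $\B$. For $g$ in this domain and $\|v\|=4$, consider the processes
\begin{align*}
X_{g,v}:=\ip g{Sv}-f^*(g),\qquad X'_{g,v}:=\ip gy+\frac{\ip v{\xi'}}{\sqrt M}-f^*(g),
\end{align*}
where $\xi'\in\R^M$ is an independent standard Gaussian vector. They have the same means, and
\begin{align*}
M\,\mathrm{Var}(X_{g,v}-X_{g',v'})=16\|g-g'\|^2+\ip g{g'}\|v-v'\|^2\le M\,\mathrm{Var}(X'_{g,v}-X'_{g',v'}).
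\end{align*}
Fact~3 gives $\E\max_{\|v\|=4}f(Sv)\le\E f(y)+4$. Together with $\E\|S^\top g_0\|\le1$ and~\eqref{eqb}, this yields $\E Y\le a(f)+11$.

The variable $Y$ is $m^{-1/2}$-Lipschitz in the standard Gaussian matrix $\sqrt M S$. Using $a(f)\ge0$ and Fact~1, we obtain
\begin{align}
\label{eqosc}
\E_S(O-15)_+\le a(f)+\E(Y-\E Y-4)_+\le a(f)+\int_4^\infty e^{-mt^2/2}\,dt\le a(f)+e^{-m}.
\end{align}

\textbf{Error of the envelope.} By convexity, $v\mapsto f(Sv)$ is $(O/2)$-Lipschitz on the ball of radius $2$. If $O\le30$, it coincides with $\widetilde f$ on that ball. Otherwise, the two functions differ there by at most $O\le2(O-15)$. In both cases,
\begin{align*}
\max_{\|v\|\le2}\{f(Sv)-\widetilde f(v)\}\le2(O-15)_+.
\end{align*}
Averaging over $S$ and $f\sim P$, and using~\eqref{eqosc} and~\eqref{eqa}, proves the lemma. \qed

\section{Proofs of the lower bounds}
\label{applower}

\subsection{Proof of the lower bound in Theorem~\ref{thmmain}}

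Given $p\in(0,1]$, we set
\begin{align*}
\alpha:=\min\big\{p/4,\ (r/4)^q,\ (\rad(\G)/4)^q\big\}.
\end{align*}
Then $F_U/p$ is a loss. Let $P_U$ give mass $p$ to this loss and mass $1-p$ to the zero loss, so that its objective is $F_U$. For a private algorithm, let $Q_U$ be the law of the output on $P_U$, and let $Q_0$ be its law when all losses are zero. In each model, we choose $p\gtrsim\min\{1,\pi_m\}$ such that
\begin{align}
\label{eqkl}
D_{\rm kl}(Q_U\|Q_0)\le m/64\qquad\text{for all }U.
\end{align}

\emph{Pure model.} Take $p=k/n$ with $k=\min\{n,\lfloor m/(64\eps)\rfloor\}$. Group privacy bounds the divergence by $k\eps$.

\emph{Concentrated model.} Take $p=k/n$ with $k=\min\{n,\lfloor\sqrt m/(8\eps)\rfloor\}$. Group privacy~\cite{bs} bounds the divergence by $k^2\eps^2/2$.

\emph{Local model.} Take $p=\min\{1,\sqrt m/(14\eps\sqrt n)\}$. Given the past, let $W_1$ and $W_0$ be the laws of the next message for the two possible losses. Then
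\begin{align*}
D_{\rm kl}\big(pW_1+(1-p)W_0\,\|\,W_0\big)\le p^2\chi^2(W_1\|W_0)\le p^2(e^\eps-1)^2\le3p^2\eps^2.
\end{align*}
The chain rule gives~\eqref{eqkl}.

Now draw $U$ from the Haar measure, and let $\sigma$ be the probability that $F_U(\widehat x)\le\alpha$. If $\widehat x$ were instead drawn from $Q_0$ independently of $U$, this event would have probability at most $e^{-m/32}$, by Lemma~\ref{lemsmallball}. Fano's inequality, that is, data processing for the indicator of this event, gives
\begin{align*}
\sigma\cdot\frac m{32}\le\frac m{64}+\log2.
\end{align*}
For $m\ge128$, this implies $\sigma<3/4$. Hence some $U$ has expected excess risk at least $\alpha/4$. \qed

\subsection{A fingerprinting lemma}

Fix integers $1\le\ell\le\eps n/\Delta$ and $s\le d$, and a number $\gamma\in(0,1]$. Set $b:=\lfloor\Delta/(2\eps)\rfloor$. Since $\Delta>5$, we have $b\ge\Delta/(4\eps)$, and also $\ell b\le n/2$. We identify $\R^s$ with the span of the first $s$ coordinates, and we let $\Pi$ be the projector onto it.

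Draw $\theta,\eta_1,\dots,\eta_\ell$ independently from $\mathcal N(0,I_s/(2s))$, and set
\begin{align*}
z_i:=\theta+\gamma\eta_i,\qquad\bar z:=\frac1\ell\sum_iz_i,\qquad\tau:=\frac{2\ell}\gamma\sqrt{\frac\Delta s}.
\end{align*}
Let $U_1,\dots,U_\ell$ be further independent random variables. For each $i$, the data set contains $b$ copies of a loss $f_i$ determined by $(z_i,U_i)$. The other records are zero. Given the output $\widehat x$ of an approximately private algorithm, let $u:=\Pi\widehat x/\|\Pi\widehat x\|$, with $u:=0$ if $\Pi\widehat x=0$.

\begin{lemma}
\label{lemfinger}
(a) Let $E_i$ be an event determined by $(u,\theta,\eta_i,U_i)$. Suppose that it has probability at most $\delta$ over $(\eta_i,U_i)$ whenever $u$ and $\theta$ are replaced by fixed vectors with $\|u\|\in\{0,1\}$. Then $\Pb(\bigcup_iE_i)\le1/16$.

(b) It holds that $\Pb(\ip u{\bar z}\ge\tau)\le1/8$.
\end{lemma}

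\begin{proof}
(a) Replace the $b$ copies of $f_i$ by zero. The pair $(u,\theta)$ is then independent of $(\eta_i,U_i)$, so $E_i$ has probability at most $\delta$. We apply group privacy conditionally on all the variables that define the data. Since $e^{b\eps}\le\delta^{-1/2}$, the original experiment satisfies
\begin{align*}
\Pb(E_i)\le e^{b\eps}(\delta+b\delta)\le2b\sqrt\delta.
\end{align*}
The union has probability at most $2\ell b\sqrt\delta\le n\sqrt\delta\le1/16$.

(b) Let $t:=\gamma\sqrt{\Delta/s}$ and $E_i:=\{\ip u{z_i-\theta}\ge t\}$. The Gaussian tail bound shows that part (a) applies to these events.

Condition on all the $z_i$, all the $U_i$ and $\widehat x$. Then $\theta$ is Gaussian with mean $\ell\bar z/(\ell+\gamma^2)$. If $\ip u{\bar z}\ge\tau$, the sum $\sum_i\ip u{z_i-\theta}$ is therefore conditionally Gaussian with mean
\begin{align*}
\frac{\ell\gamma^2}{\ell+\gamma^2}\ip u{\bar z}\ge\frac{\gamma^2\tau}2=\ell t.
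\end{align*}
In that case, some $E_i$ occurs with conditional probability at least $1/2$. Part (a) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thmapprox}(a)}

We take $\gamma=1$, so that $\tau\le1/32$. Set
\begin{align*}
p:=\min\Big\{\frac{\ell b}{3n},\ \frac{G_0}3,\ \frac{\sqrt\ell\,G_\ell}2,\ \frac{G_{s-1}}{2\tau}\Big\},\qquad f_i(x):=\frac{pn}{\ell b}\Big[\big(\tfrac14-\ip{z_i}x\big)_++\tau\|\Pi x\|\Big].
\end{align*}
We replace $f_i$ by zero if $\|z_i\|>2$, so that $f_i$ is always a loss. We may assume that $p>0$, and it suffices to prove a lower bound of order $p$.

Let $\Sigma$ be the Gram matrix of $\theta,\eta_1,\dots,\eta_\ell$. Each entry has variance at most $1/(2s)$, so $\E\|\Sigma-\frac12I\|_F^2\le2\ell^2/s$. By Markov's inequality, $\|\Sigma-\frac12I\|_F\le1/10$ with probability at least $0.99$. On this event, for all $i$ and all $c\in\R^\ell$,
\begin{align*}
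\|\theta\|\le1,\qquad\|z_i\|\le2,\qquad\ip{z_i}\theta\ge\tfrac14,\qquad\Big\|\sum_ic_i\eta_i\Big\|\le\|c\|.
\end{align*}

We check that the instance then lies in $\Lc_d(G)$. The objective depends only on $\Pi x$, and it is coercive on $\R^s$. A minimizer in $\R^s$ satisfies $p\tau\|x^*\|\le F(x^*)\le F(\theta)\le p\tau$. Hence $\|x^*\|\le1$ and $F(x^*)\le p/32$.

Every subgradient of $F$ has the form $-\frac p\ell\sum_ic_iz_i+p\tau v$, with $c\in[0,1]^\ell$ and $v\in\B\cap\R^s$. Condition~\eqref{eqrl} holds in each range of $k$.
\begin{itemize}
\item For $k=0$, the norm of the subgradient is at most $3p\le G_0$.
\item For $1\le k<\ell$, its distance to the line through $\theta$ is at most $p/\sqrt\ell+p\tau\le G_\ell$.
\item For $\ell\le k<s$, its distance to the span of the $z_i$ is at most $p\tau\le G_{s-1}$.
\item For $k\ge s$, it lies in $\R^s$.
\end{itemize}

If in addition $\ip u{\bar z}<\tau$, then
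\begin{align}
\label{eqfail}
F(\widehat x)\ge p\big(\tfrac14-\ip{\bar z}{\widehat x}+\tau\|\Pi\widehat x\|\big)\ge p/4.
\end{align}
By Lemma~\ref{lemfinger}(b), with probability at least $3/4$ the instance is in the class and the excess risk is at least $p/5$. Hence $\M(\Lc_d(G))\ge3p/20$. \qed

\subsection{A dyadic estimate}

Given an integer $K\ge1$, set $K_j:=2^jK$ and $D_j:=G_{K_j}-G_{K_{j+1}}$ for $j\ge0$. Recall that $G_k=0$ for $k\ge d$. Telescoping gives
\begin{align}
\label{eqtele}
\sum_jD_j=G_K,\qquad\sum_{j:K_j>k}D_j\le G_k.
\end{align}
Summation by parts gives
\begin{align}
\label{eqabel}
\sum_jD_j\sqrt{K_j}\ \ge\ (1-2^{-1/2})\sum_jG_{K_j}\sqrt{K_j}\ \ge\ \frac14\sqrt K\,R_K,
\end{align}
where we used that $\sum_{K_j\le k<K_{j+1}}G_k/\sqrt k\le G_{K_j}\sqrt{K_j}$.

\subsection{Proof of Theorem~\ref{thmapprox}(b)}

We take $s=d$, $\ell=\lfloor\eps n/\Delta\rfloor$ and $\gamma=G_\ell$, which is positive because the series diverges. Then $\ell b\ge n/8$. All limits below are as $d\to\infty$ with $n$, $\eps$ and $\delta$ fixed.

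Let $K=16\ell$. For each $j$ with $K_j<d$, choose a block $B_j$ of $2^j$ coordinates, with the blocks disjoint. Their total size is less than $d/(8\ell)$. Define
\begin{align*}
\varphi(y):=\sum_jD_j\|y_{B_j}\|,\qquad f_i(x):=\frac{G_0}4\Big[\big(\tfrac14-\ip{z_i}x\big)_++\varphi(U_ix)\Big],
\end{align*}
where the $U_i$ are independent Haar matrices. As before, we replace $f_i$ by zero if $\|z_i\|>2$. By~\eqref{eqtele}, the function $\varphi$ is $G_\ell$-Lipschitz. Set $p:=G_0\ell b/(4n)\ge G_0/32$.

\textbf{Membership in the class.} Let $x^*$ be the projection of $\theta$ onto the subspace on which all the vectors $(U_ix)_{B_j}$ vanish. This subspace has codimension less than $d/8$, and it is independent of $\theta$ and the $\eta_i$. Hence, in probability,
\begin{align*}
\|\theta\|^2\to\tfrac12,\qquad\|\eta_i\|^2\to\tfrac12,\qquad\ip{\eta_i}{x^*}\to0,\qquad\ip\theta{x^*}\ge\tfrac7{16}-o(1).
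\end{align*}
With probability tending to one, the vectors $x^*$, $\theta$ and $\eta_i$ thus lie in $\B$, and $F(x^*)=0$.

On this event, every subgradient of every $f_i$ has norm at most $G_0$, and it lies within distance $\frac14(\gamma+G_\ell)\le G_\ell$ of the line through $\theta$. This gives~\eqref{eqrl} for $k<\ell$. For $k\ge\ell$, let $V_k$ be the span of the vectors $z_i$ and of the subspaces $U_i^\top\R^{B_j}$ with $K_j\le k$. Its dimension is at most $\ell$ if $k<K$, and at most $\ell+k/8\le k$ otherwise. By~\eqref{eqtele}, every subgradient of every record lies within distance $G_k$ of $V_k$.

\textbf{Failure of the algorithm.} Fact~4 and~\eqref{eqabel} give $\E\varphi(\xi)\ge R_K/6\to\infty$. By Fact~1, $\varphi(\xi)\to\infty$ in probability, whereas $\tau\|\xi\|\to2\ell\sqrt\Delta/\gamma$. For a fixed unit vector $u$ and large $d$, it follows that
\begin{align*}
\Pb\big(\varphi(U_iu)<\tau\big)=\Pb\big(\varphi(\xi)<\tau\|\xi\|\big)\le\delta.
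\end{align*}
We apply Lemma~\ref{lemfinger}(a) to the events $\{u\ne0,\ \varphi(U_iu)<\tau\}$. With probability at least $15/16$, we obtain $\varphi(U_i\widehat x)\ge\tau\|\widehat x\|$ for all $i$.

Combining this with Lemma~\ref{lemfinger}(b), for large $d$ there is probability at least $3/4$ that the instance is in the class, has minimum value zero, and satisfies~\eqref{eqfail}. Hence $\M(\Lc_d(G))\ge3p/16\gtrsim G_0$. \qed

\section{Widths and explicit rates}

\subsection{Proof of Lemma~\ref{lemwidth}}

\textbf{Upper bound.} Let $K_j=2^{j+1}m$, and let $\Pi_j$ be the projector onto $V_{K_0}+\dots+V_{K_j}$. We may take $V_k=\R^d$ for $k\ge d$. Every $g\in\G$ then decomposes as
\begin{align*}
g=\Pi_0g+\sum_{j\ge0}(\Pi_{j+1}-\Pi_j)g.
\end{align*}
The $j$-th term of the sum has norm at most $G_{K_j}$, and it lies in a fixed subspace of dimension at most $2K_j$. Moreover, $G_{K_j}\sqrt{K_j}\le2\sum_{K_j/2\le k<K_j}G_k/\sqrt k$. Therefore
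\begin{align*}
\omega(\G\cap r\B)\le r\sqrt{2m}+\sum_jG_{K_j}\sqrt{2K_j}\le\sqrt{2m}\,(r+2R_m).
\end{align*}
For $r>2R_m$, the right-hand side is less than $r\sqrt{8m}$.

\textbf{Lower bound.} We may assume that $R_{4m}>0$. Let $K=4m$, and for $K_j<d$ let $B_j:=\{K_j/2+1,\dots,K_j\}$. Let $\mathcal K$ be the set of vectors supported on these blocks with $\|g_{B_j}\|\le D_j$ for all $j$. Set
\begin{align*}
r:=K^{-1/2}\sum_jD_j\sqrt{K_j}\ \ge\ \sum_jD_j.
\end{align*}
By~\eqref{eqtele}, $\mathcal K\subset\G^\circ\cap r\B$. By Fact~4,
\begin{align*}
\omega(\mathcal K)=\sum_jD_j\,\E\|\xi_{B_j}\|\ge\frac12\sum_jD_j\sqrt{K_j}=r\sqrt m.
\end{align*}
Thus $r_m(\G^\circ)\ge r$, and $r\ge R_{4m}/4$ by~\eqref{eqabel}. \qed

\subsection{Proof of Corollary~\ref{corpoly}}

Constants in this proof may depend on $\nu$. Set $\bar R(m):=m^{-\nu}$ if $\nu>1/2$, and $\bar R(m):=d^{1/2-\nu}m^{-1/2}$ if $\nu<1/2$. Comparison with an integral shows that $R_m+e^{-m}\lesssim\bar R(m)$ for all $m\ge1$, and that $R_m\gtrsim\bar R(m)$ for $m\le d/2$. Let $m_0$ be the positive real solution of $\pi_m=\bar R(m)$. Solving this equation gives $\pi_{m_0}=\Phi$.

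\textbf{Upper bound.} The output $0$ has risk at most $1$, and Proposition~\ref{propsolver} gives risk $\lesssim\pi_d$. If $m_0<1$, then $\Phi\ge1$ and there is nothing more to prove. Otherwise, Corollary~\ref{corrl} with $m=\lceil m_0\rceil$ gives risk $\lesssim\Phi$.

\textbf{Pure, concentrated and local privacy.} If $m_0\ge128$, we take $m=\lfloor\min\{m_0,d/8\}\rfloor$ in Corollary~\ref{corrl}. Then
\begin{align*}
R_{4m}\gtrsim\bar R(m)\ge\pi_m\gtrsim\min\{\Phi,\pi_d\}.
\end{align*}
If $m_0<128$, we take $m=128$, for which $R_{4m}\gtrsim1$ and $\pi_m\ge\Phi$.

\textbf{Approximate privacy.} Let $\mu:=\min\{m_0,N^2,2^{-13}d\}$, so that $\pi_\mu\asymp\min\{\Phi,1,\pi_d\}$. The assumptions give $N\ge\Delta^{1+\nu}$, and hence $\mu\ge\Delta$. We apply Theorem~\ref{thmapprox}(a) with $\ell=\lfloor\sqrt{\mu/\Delta}\rfloor$, which satisfies $1\le\ell\le\eps n/\Delta$ and $\ell\Delta/(\eps n)\asymp\pi_\mu$.

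For $\nu>1/2$, we take $s=\lceil2^{12}\mu\rceil$. The last two terms in the minimum are then $\gtrsim\mu^{-\nu}\ge\pi_\mu$. For $\nu<1/2$, we take $s=d$. Then $\sqrt\ell\,G_\ell\gtrsim1$, and the last term is at least $\bar R(\mu)\ge\pi_\mu$. In both cases, the risk is $\gtrsim\pi_\mu$. \qed

\end{document}
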